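\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Kth}{K_\theta}
\newcommand{\Tau}{\mathcal T}
\newcommand{\Po}{\mathcal P}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Prob}{Problem}
\def\beginpf{\medskip\noindent {\bf Proof.} \;}

\title{Truncated Toeplitz operators of approximately finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a quantitative form of the description of finite-rank truncated Toeplitz operators. For one-component inner functions, in particular for finite Toeplitz matrices, we obtain an Adamyan--Arov--Krein theorem up to constant factors in the rank and in the error. Examples show that the factor in the rank is necessary and that the approximation fails for general inner functions.
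\end{abstract}

\maketitle

\section{Introduction}\label{intro}
R.V.~Bessonov \cite{bes} proved that each finite-rank truncated Toeplitz operator on a model space $\Kth=H^2\ominus\theta H^2$ is a combination of point evaluations and their derivatives. This is the counterpart of Kronecker's theorem on Hankel operators. Kronecker's theorem has a quantitative form, due to V.M.~Adamyan, D.Z.~Arov and M.G.~Krein \cite{aak}: the distance from a Hankel operator to the Hankel operators of rank at most $n$ equals its $n$-th singular number. We study what can be said about a truncated Toeplitz operator whose $n$-th singular number is small but not necessarily zero.

\subsection{Definitions.} Let $\theta,\eta$ be nonconstant inner functions in the unit disk $\D$, and let $P_\eta$ be the orthogonal projection of $L^2=L^2(\T,m)$ onto $K_\eta$. The class $\Tau(\theta,\eta)$ consists of the bounded operators $A_\phi:\Kth\to K_\eta$ given on $\Kth\cap L^\infty$ by $A_\phi f=P_\eta(\phi f)$, where $\phi\in L^2$. The elements of $\Tau_\theta=\Tau(\theta,\theta)$ are the truncated Toeplitz operators. For $\theta=z^N$ they are the $N\times N$ Toeplitz matrices. For $A\in\Tau(\theta,\eta)$ and $n\ge0$ put
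\begin{align*}
s_n(A)&=\inf\{\|A-R\|:\ \rank R\le n\},\\
\rho_n(A)&=\inf\{\|A-R\|:\ \rank R\le n,\ R\in\Tau(\theta,\eta)\}.
\end{align*}

We write $\tilde f=\bar z\theta\bar f$ for $f\in\Kth$, and use the same symbol for the conjugation of $K_\eta$. Let $\Omega_j(\theta)$ be the set of points of $\T$ at which $f,f',\ldots,f^{(j)}$ have non-tangential limits for all $f\in\Kth$. An operator $A:\Kth\to K_\eta$ will be called \emph{elementary} if its bilinear form is one of the following:
\begin{equation}\label{elem}
\begin{aligned}
(Af,\tilde g)&=(fg)^{(j)}(\lambda), &&\lambda\in\D\cup\bigl(\Omega_j(\theta)\cap\Omega_j(\eta)\bigr);\\
(Af,\tilde g)&=\ov{(\tilde f\tilde g)^{(j)}(\lambda)}, &&\lambda\in\D.
\end{aligned}
\end{equation}
For $\theta=\eta$ these operators were introduced by D.~Sarason \cite{sar}. The theorem of \cite{bes} states that they span the finite-rank operators in $\Tau_\theta$.

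The function $\theta$ is \emph{one-component} if the set $\{|\theta|<t\}$ is connected for some $t\in(0,1)$. By a theorem of A.B.~Aleksandrov \cite{al}, this holds if and only if
$$
c_\theta=\sup_{\lambda\in\D}\frac{\|k_\lambda\|_\infty}{\|k_\lambda\|_2^2}<\infty,\qquad\text{where}\quad k_\lambda=\frac{1-\ov{\theta(\lambda)}\theta}{1-\bar\lambda z}.
$$
Examples are $z^N$ and $\exp\frac{z+1}{z-1}$. The latter corresponds to convolution operators on an interval.

\subsection{The main results.} The first theorem holds for all inner functions.

\begin{Thm}\label{t1}
Let $A\in\Tau(\theta,\eta)$ and $n\ge0$. There is a polynomial $q$ of degree $n$, with all zeros in $\ov\D$, such that
\begin{equation}\label{main}
|(Af,g)|\le s_n(A)\,\|f\|\,\|g\|,\qquad f\in\Kth\cap qH^2,\quad g\in K_\eta\cap qH^2.
\end{equation}
\end{Thm}

The closure of $\Kth\cap qH^2$ has codimension at most $n$. Hence $s_n(A)$ cannot be replaced by a smaller number if $A\ge0$, and never by a number smaller than $s_{2n}(A)$. The case $s_n(A)=0$ gives the theorem of \cite{bes} and extends it to pairs of model spaces. (For $\theta=\eta$ and $\dim\Kth<\infty$ the description is in \cite{sar}.)

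\begin{Cor}\label{kron}
Let $\Kth$ and $K_\eta$ be infinite-dimensional. An operator in $\Tau(\theta,\eta)$ has finite rank if and only if it is a linear combination of the operators \eqref{elem}.
\end{Cor}

Our principal result says that for one-component functions this description is stable.

\begin{Thm}\label{t2}
Let $\theta$ be one-component. For every $A\in\Tau_\theta$ and $n\ge0$ there are $R\in\Tau_\theta$ and $\phi\in L^\infty$ such that
\begin{equation}\label{aak}
A=R+A_\phi,\qquad \rank R\le Cn,\qquad \|\phi\|_\infty\le Cs_n(A),
\end{equation}
where the integer $C$ depends only on $c_\theta$. In particular, $\rho_{Cn}(A)\le Cs_n(A)$. For $\theta=z^N$ one can take $\rank R\le 6n$, so that
$$
\rho_{6n}(A)\le Cs_n(A)
$$
for all Toeplitz matrices $A$, with an absolute constant $C$.
\end{Thm}

Reversing the rows gives the same estimate for square Hankel matrices. For $n=0$, representation \eqref{aak} is the bounded symbol theorem of \cite{bbk}. Its converse was recently proved in \cite[Theorem 1.1]{looi}; see also \cite{ma}. Thus \eqref{aak} holds for all $A$ and $n$ \emph{if and only if} $\theta$ is one-component.

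Theorem \ref{t2} shows that, for such $\theta$, an operator $A\in\Tau_\theta$ lies in the Schatten class $S_p$ exactly when $(\rho_n(A))\in\ell^p$. It also gives nearly best approximation in $S_p$.

\begin{Cor}\label{schatten}
Let $\theta$ be one-component, $0<p<\infty$, $\eps>0$ and $n\ge1$. For every $A\in\Tau_\theta\cap S_p$ there is $R\in\Tau_\theta$ of rank at most $C(c_\theta,p,\eps)\,n$ with
$\|A-R\|_{S_p}^p\le(1+\eps)\sum_{j\ge n}s_j(A)^p$.
\end{Cor}

The literal analogue of the Adamyan--Arov--Krein theorem, $\rho_n\le Cs_n$ for all $\theta$, fails in two different ways.

\begin{Thm}\label{t3}
{\rm(a)} There are an inner function $\theta$ and operators $A_l\in\Tau_\theta$ such that $s_2(A_l)\to0$ as $l\to\infty$, while $\rho_l(A_l)\ge1/6$ for all $l$.

{\rm(b)} There is $c>0$ with the following property. For all integers $L,k\ge1$ and $n=4Lk$, some Toeplitz matrix $A$ of size $n+2k$ satisfies $\rho_{n+k-1}(A)>cL\,s_n(A)$.
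\end{Thm}

So for general $\theta$ no increase of the rank restores the approximation, and for matrices $6n$ cannot be replaced by $n+o(n)$. We have not found the best factor in the rank.

\begin{Prob}
Is it true that for each $\eps>0$ all Toeplitz matrices satisfy $\rho_{\lfloor(1+\eps)n\rfloor}(A)\le C_\eps s_n(A)$?
\end{Prob}

Theorems \ref{t1} and \ref{t2} will be deduced from two lemmas. Put $X=\{F\in H^1:\bar z^2\theta^2\bar F\in H^1\}$; this space contains all products of two functions from $\Kth$. Let $\Sigma$ be the boundary spectrum of $\theta$ (see Section \ref{onecomp}).

\begin{Lem}\label{split}
Let $A\in\Tau(\theta,\eta)$ and $s>s_n(A)$. There is a polynomial $q$ of degree $n$, with zeros in $\D$, for which \eqref{main} holds with $s$ in place of $s_n(A)$. If $\theta=\eta$, there are also $R\in\Tau_\theta$ of rank at most $2n$, a Carleson measure $\mu$ for $\Kth$ on $\T$, and a function $\psi$ with $|\psi|\le1$, such that
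$$
((A-R)f,g)=\int f\bar g\psi\,d\mu\quad(f,g\in\Kth),\qquad \int|f|^2d\mu\le2s\|f\|^2\quad(f\in\Kth\cap qH^2).
$$
\end{Lem}

\begin{Lem}\label{embed}
Let $\theta$ be one-component. There are an integer $k$ and a constant $C$, depending only on $c_\theta$, with the following property. If $\mu$ is a finite positive measure on $\T\setminus\Sigma$, $B$ is a finite Blaschke product, and $\int|f|^2d\mu\le\|f\|^2$ for all $f\in K_{\theta^{k+1}}\cap BH^2$, then
\begin{equation}\label{l1}
\int|F|\,d\mu\le C\|F\|_1,\qquad F\in X\cap B^8H^1.
\end{equation}
For $\theta=z^N$ one can take $k=1$, an absolute constant $C$, and $B^2$ in place of $B^8$.
\end{Lem}

Section \ref{prelim} contains background material. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections \ref{s1}, \ref{s2} and \ref{s3}.

\subsection{Earlier work.} Finite-rank operators in $\Tau_\theta$ were also studied in \cite{mz}. For $\theta\ne\eta$, examples of finite rank were given in \cite{cp}, and operators of rank one were treated in \cite{lan}.

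The closest approximation results known to us concern matrices. For a real positive semidefinite Toeplitz matrix $A$ of size $N$, the authors of \cite{kl} find a Toeplitz approximant of rank $O(n\log(1/\delta))$ with error $O(s_n(A))+\delta\|A\|_{S_2}$, where $O$ hides powers of $\log N$. They prove a similar bound in $S_2$ and ask whether the additive term can be removed. Theorem \ref{t2} and Corollary \ref{schatten} remove this term, the logarithms and the positivity assumption. Our dependence on $\eps$ in Corollary \ref{schatten} is exponential, however, while theirs is essentially linear in $1/\eps$. Positive semidefinite Hankel matrices are considered in \cite{kms}, with the error measured against $\|A\|$.

Lemma \ref{split} rests on the invariant subspace theorem for contractions of Pontryagin spaces \cite{ikl}; we prove the version that we need. Indefinite forms were applied to the Adamyan--Arov--Krein theorem in \cite{tv}. For $A\ge0$, Theorem \ref{t1} is a model space analogue of a result of S.~Fisher and C.~Micchelli \cite{fm}. In Lemma \ref{embed} we replace pieces of a measure by single zeros, as is usual in the approximation of subharmonic functions \cite{lm}, and estimate a Marcinkiewicz integral by the method of \cite{fs}. The passage from an $L^1$ embedding to a bounded symbol follows \cite{bbk}.

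\subsection{Notations.}
\begin{itemize}
\item[] $m$ is the normalized Lebesgue measure on $\T$;
\item[] $x\otimes y$ is the operator $h\mapsto(h,y)x$;
\item[] $S^*$ is the backward shift, $S^*f=(f-f(0))/z$;
\item[] $N^+$ is the Smirnov class;
\item[] $\mathcal M$ is the Hardy--Littlewood maximal operator on $\T$;
\item[] $p^\#(z)=z^n\ov{p(1/\bar z)}$ for a polynomial $p$ of degree at most $n$, where $n$ is clear from the context.
\end{itemize}

\section{Preliminaries}\label{prelim}
\subsection{Shift invariance.} Put
$$
\Kth^{(n)}=\{f\in H^2:\bar z^{n+1}\theta\bar f\in H^2\}=\{f:\ f,z^nf\in\Kth\}.
$$
The conjugation maps this space onto $\Kth\cap z^nH^2=z^n\Kth^{(n)}$. If $q$ has degree $n$ and its zeros lie in $\ov\D$, then $q^\#$ is outer and $\bar z\theta\,\ov{qf}=q^\#\bar z^{n+1}\theta\bar f$. Hence
\begin{equation}\label{qK}
\Kth\cap qH^2=q\Kth^{(n)}.
\end{equation}
A bounded operator $A:\Kth\to K_\eta$ belongs to $\Tau(\theta,\eta)$ if and only if
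\begin{equation}\label{inv}
(Azf,zg)=(Af,g),\qquad f\in\Kth^{(1)},\quad g\in K_\eta^{(1)};
\end{equation}
see \cite[Theorem 8.1]{sar} for $\theta=\eta$ and \cite{glm} for the general case. In particular, the elementary operators belong to $\Tau(\theta,\eta)$.

\subsection{Nonnegative operators.}\label{nonneg} A finite positive measure $\mu$ on $\T$ is a Carleson measure for $\Kth$ if $\Kth$ embeds boundedly in $L^2(\mu)$. In this case the functions from $\Kth$ have non-tangential limits $\mu$-almost everywhere, and $|\theta|=1$ $\mu$-almost everywhere. Every nonnegative $A\in\Tau_\theta$ has the form $(Af,g)=\int f\bar g\,d\mu$ with such a measure. See \cite[Theorems 1.1, 2.1 and Proposition 3.2]{bbk}.

\subsection{Clark measures.} For $\alpha\in\T$ let $\sigma_\alpha$ be the Clark measure of $\theta$. Taking boundary values defines a unitary operator $V_\alpha:\Kth\to L^2(\sigma_\alpha)$. A point of $\T$ is an atom of $\sigma_\alpha$ for at most one $\alpha$.

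By a \emph{kernel} we mean a vector of $\Kth$ representing one of the functionals $f\mapsto f^{(j)}(\lambda)$, $\lambda\in\D\cup\Omega_j(\theta)$, or $f\mapsto\ov{\tilde f^{(j)}(\lambda)}$, $\lambda\in\D$. We use the following facts from \cite[Propositions 2.6, 2.7]{bes}.

The operator $V_\alpha$ maps the span of the kernels of one type and of orders $0,\ldots,j$ at $\lambda$ onto the span of $(z-a)^{-1},\ldots,(z-a)^{-j-1}$. Here $a=1/\bar\lambda$ for the first type and $a=\lambda$ for the second, and we assume $\theta(\lambda)\ne\alpha$ if $\lambda\in\T$. For $a=\infty$ the image is the space of polynomials of degree at most $j$. Moreover, if $\lambda\in\T$ and $(z-\lambda)^{-j-1}\in L^2(\sigma_\alpha)$, then $\lambda\in\Omega_j(\theta)$ and $\theta(\lambda)\ne\alpha$.

\begin{Prop}\label{kern}
Let $\dim\Kth=\infty$. Then the kernels are linearly independent. If $p\ne0$ is a polynomial of degree at most $n$, then $(p\Kth^{(n)})^\bot$ has dimension at most $n$ and lies in the span of the kernels.
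\end{Prop}
\beginpf The support of $\sigma_\alpha$ is infinite, so distinct partial fractions are independent in $L^2(\sigma_\alpha)$. A suitable choice of $\alpha$ gives the first claim.

For the second claim, choose $\sigma_\alpha$ without atoms at the zeros of $p$. If $h\perp p\Kth^{(n)}$, then $p^\#V_\alpha h$ is orthogonal to $V_\alpha(\Kth\cap z^nH^2)$, and so it is a polynomial of degree less than $n$. Thus $V_\alpha h$ is a rational function in $L^2(\sigma_\alpha)$. A pole of order $j+1$ at $\lambda\in\T$ forces $(z-\lambda)^{-j-1}\in L^2(\sigma_\alpha)$. Hence every partial fraction of $V_\alpha h$ is the image of a combination of kernels. \qed

\subsection{One-component functions.}\label{onecomp} For an inner function $\theta$ and $x\in\T$ put
$$
d(x)=\dist\bigl(x,\{z\in\D:|\theta(z)|<1/2\}\bigr),\qquad \Sigma=\{x\in\T:d(x)=0\}.
$$
The function $d$ is $1$-Lipschitz, $d\le2$, and $\theta$ continues analytically through $\T\setminus\Sigma$. For $x\in\T\setminus\Sigma$ let $z_x=(1-d(x)/4)x$, and let $\Po_x$ be the Poisson kernel of the point $z_x$. With absolute constants,
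\begin{equation}\label{pois}
\Po_x(y)\asymp\frac{d(x)}{(d(x)+|x-y|)^2},\qquad \int|w|\Po_x\,dm\le C\mathcal Mw(x).
\end{equation}

\begin{Prop}\label{oc}
Let $\theta$ be one-component. For $x\in\T\setminus\Sigma$ and $w\in\D$ we have
$$
|\theta'(x)|\,|x-w|\ge\frac{1-|\theta(w)|}{c_\theta},\qquad 1-|\theta(z_x)|\ge\frac1{36c_\theta}.
$$
Moreover, $\mu(\Sigma)=0$ for every Carleson measure $\mu$ for $\Kth$, in particular for $\mu=m$.
\end{Prop}
\beginpf Letting $\lambda\to x$ radially in $|k_\lambda(w)|\le c_\theta\|k_\lambda\|_2^2$ gives the first inequality. Now let $x\in\T$, $r\in(0,1/2]$, $r\ge d(x)/4$ and $\lambda=(1-r)x$. Take $w$ with $|\theta(w)|<1/2$ and $|w-x|<8r$. Then
$$
\frac1{18r}\le|k_\lambda(w)|\le c_\theta\frac{1-|\theta(\lambda)|^2}{1-|\lambda|^2}\le 2c_\theta\frac{1-|\theta(\lambda)|}{r}.
$$
This proves the second inequality. It also shows that $\theta$ has no unimodular radial limit at points of $\Sigma$, and the last claim follows. \qed

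\medskip

The next estimate holds for every inner function.

\begin{Prop}\label{local}
Suppose that $f\not\equiv0$, that $f,\theta^k\bar f\in N^+$, and that $f$ is locally integrable on $\T\setminus\Sigma$. Then $f$ continues analytically through $\T\setminus\Sigma$, and
$$
\log|f(x)|\le k\log2+\int\log|f|\,\Pi_x\,dm,\qquad x\in\T\setminus\Sigma,
$$
where $\Pi_x$ is a probability density and $\Pi_x\le C\Po_x$ with an absolute constant $C$.
\end{Prop}
\beginpf Put $f_*=\theta^k\bar f$. Both $f$ and $f_*$ are locally of class $H^1$ near $\T\setminus\Sigma$. By Morera's theorem, $\theta(z)^k\ov{f_*(1/\bar z)}$ continues $f$ to the exterior. In the disk $\{|z-x|<d(x)/4\}$ we have $|\theta|\le2$. Therefore, at the points of this disk on either side of $\T$,
$$
\log|f(z)|\le k\log2+\int\log|f(y)|\,\frac{\bigl|1-|z|^2\bigr|}{|z-y|^2}\,dm(y).
$$
Average this inequality over the disk and use the subharmonicity of $\log|f|$. The averaged kernel $\Pi_x(y)$ is at most $C/d(x)$ for all $y$, and at most $Cd(x)/|x-y|^2$ for $|x-y|\ge d(x)/2$. \qed

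\section{Proof of Theorem \ref{t1}}\label{s1}
\subsection{Proof of Lemma \ref{split}.} Let $K=\Kth\oplus K_\eta\subset H^2(\C^2)$, and define
$$
G=\begin{pmatrix}sI&A^*\\A&sI\end{pmatrix},\qquad[x,y]=(Gx,y),\quad x,y\in K.
$$
Put $K_0=\{x\in K:x(0)=0\}$ and $K_1=S^*K_0$. By \eqref{inv}, the map $S^*:K_0\to K_1$ preserves the form $[\cdot,\cdot]$.

Let $s_n(A)<s'<s$. There is a subspace of codimension at most $n$ on which $G-sI\ge-s'I$. Hence subspaces on which $[x,x]\le0$ have dimension at most $n$. Also, $G\ge\eps I-Q$ for some $\eps>0$ and some finite-rank operator $Q\ge0$. Finally, the spectrum of $G-sI$ below $-s_n(A)$ consists of at most $n$ eigenvalues, and the same holds for any compression of $G-sI$. Decreasing $s$ slightly, we may therefore assume that $G$ and its compressions to $K_0$ and $K_1$ are invertible.

\medskip

{\it Step 1: a contraction.} We have $K=K_0\dotplus D_0=K_1\dotplus D_1$, where $D_i$ is the $[\cdot,\cdot]$-orthogonal complement of $K_i$. The spaces $D_0,D_1$ are finite-dimensional and nondegenerate. They have the same number of negative squares, because $K_0$ and $K_1$ do. Split $D_0$ into $[\cdot,\cdot]$-orthogonal definite parts $D_+$ and $D_-$, and take a $[\cdot,\cdot]$-isometry $J:D_-\to D_1$. Define
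$$
T(x_0+x_++x_-)=S^*x_0+2Jx_-,\qquad x_0\in K_0,\quad x_\pm\in D_\pm.
$$
The quadratic form
$$
\Delta(x)=[x,x]-[Tx,Tx]=[x_+,x_+]-3[x_-,x_-]
$$
is nonnegative, and its null space is $K_0$.

\medskip

{\it Step 2: the spectral splitting.} The operator $T$ is a finite-rank perturbation of $S^*|K$. So its spectrum outside $\ov\D$ consists of isolated eigenvalues of finite algebraic multiplicity. If $x$ lies in a finite sum of the corresponding root subspaces, then $T^{-j}x\to0$ (the inverse is taken in this sum), and
$$
[x,x]=-\sum_{j\ge1}\Delta(T^{-j}x)\le0.
$$
Hence the sum $L$ of all these root subspaces has dimension at most $n$. Let $M$ be the complementary spectral subspace. The spectral radius of $T|M$ is at most $1$.

We claim that $[x,x]\ge0$ on $M$. Suppose that $x\in M$ and $[x,x]<0$, and put $x_j=T^jx$. Then $[x_j,x_j]\le[x,x]<0$. It follows that $\inf_j\|x_j\|>0$ and $(Qx_j,x_j)\ge\eps\|x_j\|^2$. For $0<r<1$ put
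$$
Z_r=\sum_{j\ge0}r^j\|x_j\|^2,\qquad Y_r=Z_r^{-1}\sum_{j\ge0}r^j\,x_j\otimes x_j.
$$
Then $Y_r\ge0$, $\tr Y_r=1$, $\tr(QY_r)\ge\eps$, and $rTY_rT^*=Y_r-Z_r^{-1}x\otimes x$. Also $Z_r\to\infty$ as $r\to1$. Let $Y$ be a limit point of $Y_r$, $r\to1$, in the weak* topology of the trace class. Then $Y\ge0$ and $TYT^*=Y$. Since $Q$ has finite rank, $Y\ne0$.

Write $Y=\sum y_i\otimes y_i$. We have $\sum\Delta(y_i)=\tr(GY)-\tr(GTYT^*)=0$. So $y_i\in K_0$ and $Ty_i=S^*y_i$. Consequently $Y=S^*Y(S^*)^*$, and
$$
\tr Y=\sum_i\|(S^*)^jy_i\|^2\to0,\qquad j\to\infty.
$$
This contradiction proves the claim.

\medskip

{\it Step 3: the polynomial.} Let $p$ be the characteristic polynomial of $T|L$, and put $q(z)=z^np(1/z)$. Then $q$ has degree $n$, and its zeros lie in $\D$. For $x\in\Kth^{(n)}\oplus K_\eta^{(n)}$ and $j\le n$ we have $T^j(z^nx)=z^{n-j}x$. Hence $qx=p(T)(z^nx)\in M$. By \eqref{qK}, all pairs $(f,g)$ occurring in \eqref{main} lie in $M$. For such pairs
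$$
s\|f\|^2+s\|g\|^2+2\re(Af,g)\ge0.
$$
Replacing $f$ by its scalar multiples, we obtain $|(Af,g)|\le s\|f\|\|g\|$.

\medskip

{\it Step 4: the measure.} Let $\theta=\eta$. Write $x=x_M+x_L$ with $x_M\in M$, $x_L\in L$, and define an operator $P\ge0$ on $K$ by
$$
(Px,x)=[x_M,x_M]-[x_L,x_L].
$$
If $x\in K_0$, then $x_M\equiv-x_L$ modulo the null space of $\Delta$. Therefore
$$
(Px,x)-(PS^*x,S^*x)=\Delta(x_M)-\Delta(x_L)=0.
$$
By polarization and \eqref{inv}, all four blocks $P_{ij}$ of $P$ belong to $\Tau_\theta$. The form of $G-P$ vanishes on $M\times M$, so $\rank(G-P)\le2n$. Put $R=A-P_{21}$.

For $\omega^4=1$ consider the operator $P^\omega=P_{11}+P_{22}+\bar\omega P_{21}+\omega P_{12}\in\Tau_\theta$. It is nonnegative, since its quadratic form at $f$ is that of $P$ at the pair $(f,\omega f)$. Let $\mu_\omega$ be a measure representing it as in Section \ref{nonneg}. Put
$$
\mu=\frac14\sum_\omega\mu_\omega,\qquad\psi\mu=\frac14\sum_\omega\omega\mu_\omega.
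$$
Then $|\psi|\le1$, the measure $\psi\mu$ represents $P_{21}=A-R$, and $\mu$ represents $P_{11}+P_{22}$. For $f\in\Kth\cap qH^2$ the pairs $(f,0)$ and $(0,f)$ lie in $M$. Hence $\int|f|^2d\mu=2s\|f\|^2$. \qed

\medskip

\noindent\textbf{Proof (Theorem \ref{t1}).} Let $s\downarrow s_n(A)$, and take the polynomials $q_s$ from Lemma \ref{split}, normalized to be monic. A subsequence converges to a monic polynomial $q$ of degree $n$ with zeros in $\ov\D$. For fixed $f\in\Kth^{(n)}$ and $g\in K_\eta^{(n)}$, pass to the limit in $|(Aq_sf,q_sg)|\le s\|q_sf\|\|q_sg\|$ and use \eqref{qK}. \qed

\subsection{Proof of Corollary \ref{kron}.} Only necessity needs a proof. Let $\rank A\le n$, and consider the bilinear form $b(f,g)=(Af,\tilde g)$. By \eqref{inv},
\begin{equation}\label{bal}
b(pf,g)=b(f,pg),\qquad f\in\Kth^{(j)},\quad g\in K_\eta^{(j)},\quad\deg p\le j.
\end{equation}
The conjugation maps $qK_\eta^{(n)}$ onto $q^\#K_\eta^{(n)}$. So Theorem \ref{t1} gives $b(qf,q^\#g)=0$ for $f\in\Kth^{(n)}$, $g\in K_\eta^{(n)}$. If $f\in\Kth^{(3n)}$ and $0\le i\le n$, then by \eqref{bal}
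$$
b(qq^\#f,z^ig)=b(qz^if,q^\#g)=0.
$$
The subspaces $z^iK_\eta^{(n)}$, $0\le i\le n$, span $K_\eta$. Indeed, $K_\eta^{(j+1)}$ is a nonzero subspace of codimension at most one in $K_\eta^{(j)}$, and it is not invariant under multiplication by $z$; hence $K_\eta^{(j)}=K_\eta^{(j+1)}+zK_\eta^{(j+1)}$. Thus $b$ vanishes on $qq^\#\Kth^{(3n)}\times K_\eta$. In the same way it vanishes on $\Kth\times qq^\#K_\eta^{(3n)}$.

By Proposition \ref{kern}, the value $b(f,g)$ depends only on certain finite jets of $f$ and $g$ at the points of a finite subset $Z$ of the Riemann sphere. At a point outside $\ov\D$ we mean the jet of $\ov{\tilde f(1/\bar z)}$. At a point $\lambda\in\T$, the derivative $f^{(j)}(\lambda)$ occurs only if $\lambda\in\Omega_j(\theta)$, and similarly for $g$.

Fix $a\in\D\setminus Z$ and use the coordinate $w=1/(z-a)$. The two spaces of jets become algebras $\C[w]/(p_1)$ and $\C[w]/(p_2)$. Since the kernels are independent, all jets are realized by functions vanishing at $a$. For such functions, $wf\in\Kth^{(1)}$ and $wg\in K_\eta^{(1)}$, their jets are those of $f$ and $g$ multiplied by $w$, and $b(wf,g)=b(f,wg)$ by \eqref{bal}. Hence the form induced by $b$ on the jets is $(x,y)\mapsto\Lambda(xy)$, where $\Lambda$ is a functional on $\C[w]$ annihilating both ideals $(p_1)$ and $(p_2)$. So $\Lambda$ is a functional on $\C[w]/(\gcd(p_1,p_2))$. This means that $b$ is a combination of the forms \eqref{elem}. \qed

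\section{Proof of Theorem \ref{t2}}\label{s2}
\subsection{Majorants.} The idea of Lemma \ref{embed} is to dominate a power of $|F|$ by $|f|^2$, where $f$ lies in a model space and is divisible by $B$. A root of the outer factor of $F$ has the required modulus but does not lie in a model space. We correct it by the following multiplier.

\begin{Prop}\label{atom}
Let $I_j$ be closed arcs of lengths $\ell_j$, with disjoint interiors, covering almost all of $\T$. Let $u$ be a unimodular function which is smooth on each $I_j$, equals $1$ at the endpoints of $I_j$, and whose argument increases by $2\pi$ along $I_j$. Then there is an outer function $h$ such that $|h|\ge1$, $\log|h(0)|\le\pi$, and $u\bar h/h$ is inner. Moreover, $\log|h|=\sum\log|h_j|$, where the $h_j$ are continuous in $\ov\D$, $|h_j|\ge1$, and
\begin{equation}\label{hj}
\log|h_j(z)|\le C\int_{I_j}\frac{\ell_j+1-|z|}{|z-y|^2}\,dm(y)\qquad\text{if } z\in\ov\D,\ \dist(z,I_j)\ge3\ell_j.
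\end{equation}
The constant $C$ is absolute.
\end{Prop}
\beginpf Fix $j$, and let $\nu$ be the probability measure $d(\arg u)/2\pi$ on $I_j$. Put $a=\int\xi\,d\nu(\xi)$ and $v=(1-|a|^2)^{1/2}$. Then $|\xi-a|\le\ell_j$ on $I_j$, and $v^2=\int|\xi-a|^2d\nu\le\ell_j^2$. Define
$$
\Phi(z)=\exp\int\log(1-\bar\xi z)\,d\nu(\xi),\qquad h_j(z)=\frac{1+v-\bar az}{\sqrt{1+v}\;\Phi(z)}.
$$
The density of $\nu$ is bounded, so $h_j$ is outer and continuous in $\ov\D$. A direct computation gives
\begin{equation}\label{var}
\frac{|1+v-\bar az|^2}{1+v}=\int|z-\xi|^2d\nu+v(1-|z|^2)=|z-a|^2+v^2+v(1-|z|^2).
\end{equation}
Jensen's inequality now yields $|h_j|\ge1$. Also $\log h_j(0)=\frac12\log(1+v)\le\ell_j/2$.

Let $|z-a|\ge2\ell_j$. Since $|\log(1-t)+t|\le|t|^2$ for $|t|\le1/2$ and $\int(\xi-a)\,d\nu=0$, we have $\log|\Phi(z)|\ge\log|z-a|-\ell_j^2/|z-a|^2$. Together with \eqref{var} this gives
$$
2\log|h_j(z)|\le\frac{3\ell_j^2+2\ell_j(1-|z|)}{|z-a|^2},
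$$
and \eqref{hj} follows.

Let $u_j=u$ on $I_j$ and $u_j=1$ elsewhere. The argument of $\Phi/\bar\Phi$ on $\T$ has differential $dt-2\pi\,d\nu$, where $z=e^{it}$. So $u_j\Phi/\bar\Phi$ is a constant multiple of $z$. Hence $u_j\bar h_j/h_j$ is a constant multiple of the Blaschke factor $((1+v)z-a)/(1+v-\bar az)$.

Since $\sum\int\log|h_j|\,dm\le\sum\ell_j/2=\pi$, the series $\sum\log|h_j|$ converges in $L^1$. Let $h$ be the outer function with this logarithm of modulus and with $h(0)>0$. By Kolmogorov's theorem on conjugate functions, the partial products of $\prod h_j$ converge to $h$ in measure. Thus $u\bar h/h$ is a limit in measure of finite Blaschke products, and so it is inner. \qed

\begin{Prop}\label{major}
Suppose that $m(\Sigma)=0$ and $|\theta'|\,d\ge c_0>0$ on $\T\setminus\Sigma$. There are $k$ and $C$, depending only on $c_0$, with the following property. If $B$ is a finite Blaschke product and $F\in B^8H^1\cap\theta^2\ov{H^1}$ has no zeros on $\T\setminus\Sigma$, then some $f\in BH^2\cap\theta^k\ov{H^2}$ satisfies
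$$
|f|^2\ge|F|^{1/4}\ \text{ on }\T\setminus\Sigma,\qquad\|f\|_2^2\le C\Bigl(\int|F|^{1/2}dm\Bigr)^{1/2}.
$$
\end{Prop}
\beginpf In this proof $C_1,C_2,\ldots$ are absolute constants. Let $O$ be the outer factor of $F$. The function $J=\theta^2\bar O/O$ is the product of the inner factors of $F$ and $\theta^2\bar F$, so $J/B^8$ is inner. By Proposition \ref{local}, $O$ and $JO$ are analytic and zero-free on $\T\setminus\Sigma$. Put
$$
g=O^{1/8},\qquad u=\frac{\theta^k\bar g}{Bg}.
$$
Then $u^8=\theta^{8k-2}J/B^8$. Hence the argument of $u$ on $\T\setminus\Sigma$ has derivative at least $(k-1)|\theta'|\ge(k-1)c_0/d$. Since $d(x)\le\dist(x,\Sigma)$, the argument is unbounded near the endpoints of every component of $\T\setminus\Sigma$. So the points where $u=1$ divide $\T\setminus\Sigma$ into a locally finite family of arcs $I_j$ as in Proposition \ref{atom}.

For these arcs $(k-1)c_0\ell_j\le2\pi(\min_{I_j}d+\ell_j)$. Therefore, given $\delta\in(0,1/18]$, we can choose $k=k(c_0,\delta)$ so that
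\begin{equation}\label{short}
\ell_j\le\delta\,d(y),\qquad y\in I_j.
\end{equation}

Take $h$ from Proposition \ref{atom} and put $f=Bgh$. Then $|f|^2\ge|F|^{1/4}$, $f\in BN^+$, and $\theta^k\bar f=(u\bar h/h)gh\in N^+$. By \eqref{hj}, the series $\sum\log|h_j|$ converges locally uniformly on $\T\setminus\Sigma$. So $f$ is locally bounded there, and Proposition \ref{local} applies to it. Using $\log|h|\ge0$, Jensen's inequality and \eqref{pois}, we get
\begin{equation}\label{fx}
|f(x)|^2\le C_14^k\,\mathcal M(|F|^{1/4})(x)\,\exp\bigl(C_1\log|h(z_x)|\bigr),\qquad x\in\T\setminus\Sigma.
\end{equation}

For $y\in\T$ we have $|z_x-y|\ge d(x)/4$. Hence $|x-y|\le2|z_x-y|$ and $d(y)\le6|z_x-y|$. By \eqref{short}, the estimate \eqref{hj} applies at $z=z_x$ for all $j$. Summing it and using \eqref{pois}, we obtain
$$
\log|h(z_x)|\le C_2+C_2\delta\,\mathcal J(x),\qquad \mathcal J(x)=\int\Po_y(x)\,dm(y).
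$$
For $w\ge0$, $p\ge2$ and $1/p+1/p'=1$, the maximal theorem gives
$$
\int\mathcal Jw\,dm\le C_3\int\mathcal Mw\,dm\le C_4\,p\,\|w\|_{p'}.
$$
Thus $\|\mathcal J\|_p\le C_4p$ for all $p\ge2$. Expanding the exponential, we see that $\int e^{c\mathcal J}dm\le C_5$ for some absolute $c>0$. Fix $\delta$ so that $2C_1C_2\delta\le c$. Now integrate \eqref{fx}, and apply the Cauchy--Schwarz inequality and the maximal theorem in $L^2$. This gives the bound for $\|f\|_2$. In particular $f\in BH^2$ and $\theta^k\bar f\in H^2$. \qed

\subsection{Proof of Lemma \ref{embed}.} We may assume that $F$ has no zeros on $\T\setminus\Sigma$. To see this, let $X'$ be the Banach space $X\cap B^8H^1$ (or $X\cap B^2H^1$), and let $0\ne F\in X'$. Evaluation at $\zeta\in\T\setminus\Sigma$ is bounded on $X'$ by Proposition \ref{local}. It is a nonzero functional, because a zero of $F$ at $\zeta$ can be removed within $X'$ by dividing by a power of $1-\bar\zeta z$. By Baire's theorem, some $F_0\in X'$ vanishes at none of the countably many zeros of $F$ on $\T\setminus\Sigma$. The values of $-F/F_0$ on $\T\setminus\Sigma$ form a set of zero area. So $F+tF_0$ has no zeros there for almost all $t\in\C$. By Fatou's lemma it suffices to prove \eqref{l1} for these functions.

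\medskip

{\it Case 1: the general one-component function.} Fix $x\in\T\setminus\Sigma$, and put $\lambda=z_x$, $\tau(z)=(\lambda-z)/(1-\bar\lambda z)$ and $\Theta=\theta\circ\tau$. Let $y\in\T\setminus\Sigma$ and $|\theta(w)|<1/2$. Since $|1-\bar\lambda w|\le|y-\lambda|+|y-w|$, Proposition \ref{oc} gives
\begin{align*}
|\Theta'(\tau(y))|\,|\tau(y)-\tau(w)|&=|\theta'(y)|\frac{|y-w|\,|y-\lambda|}{|1-\bar\lambda w|}\\
&\ge\frac12|\theta'(y)|\min(|y-w|,|y-\lambda|)\ge\frac1{72c_\theta^2}.
\end{align*}
So Proposition \ref{major} applies to $\Theta$, $B\circ\tau$ and $F\circ\tau$, with $c_0=1/(72c_\theta^2)$ independent of $x$. This determines $k$. Composing with $\tau$ again, we find $f\in BH^2\cap\theta^k\ov{H^2}$ such that $|f|^2\ge|F|^{1/4}$ on $\T\setminus\Sigma$ and
$$
\int|f|^2\Po_x\,dm\le CW(x)^{1/2},\qquad\text{where}\quad W(x)=\int|F|^{1/2}\Po_x\,dm.
$$
The function $fk_\lambda$ lies in $K_{\theta^{k+1}}\cap BH^2$. By Proposition \ref{oc}, $(1-|\lambda|^2)|k_\lambda|^2\asymp\Po_x$ on $\T\setminus\Sigma$, with constants depending only on $c_\theta$. Applying the hypothesis on $\mu$ to $fk_\lambda$, we obtain
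\begin{equation}\label{quarter}
\int|F|^{1/4}\Po_x\,d\mu\le CW(x)^{1/2},\qquad x\in\T\setminus\Sigma.
\end{equation}

Let $y\in\T\setminus\Sigma$. By Proposition \ref{local} and Jensen's inequality, $|F(y)|^{1/2}\le CW(y)$. If $|x-y|\le d(y)/2$, then $W(y)\le CW(x)$ and $\Po_x(y)\ge c/d(y)$ by \eqref{pois}. Therefore
$$
|F(y)|^{3/4}\le C\int W(x)^{3/2}\Po_x(y)\,dm(x).
$$
Multiply by $|F(y)|^{1/4}$, integrate with respect to $\mu$, and use \eqref{quarter}:
$$
\int|F|\,d\mu\le C\int W^2dm\le C\|\mathcal M(|F|^{1/2})\|_2^2\le C\|F\|_1.
$$

\medskip

{\it Case 2: $\theta=z^N$.} Now $F$ is a polynomial of degree at most $2N-2$, divisible by $B^2$. Let $O$ be its outer factor, and put $g=O^{1/2}$ and $u=z^{2N-1}\bar g/(Bg)$. Then $u^2=z^{2N}J/B^2$, where $J=z^{2N-2}\bar O/O$ is an inner function divisible by $B^2$. Hence the argument of $u$ has derivative at least $N$, and Proposition \ref{atom} applies with $\ell_j\le2\pi/N$. As before, $f=Bgh$ satisfies $|f|^2\ge|F|$ and $z^{2N-1}\bar f\in H^2$. Thus $f\in K_{z^{2N}}\cap BH^2$.

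Put $r=\max(1/2,\,1-20/N)$. On the circle $|z|=r$ the function $h$ is bounded by an absolute constant. For $N\ge40$ this follows by summing \eqref{hj}. For $N<40$ it follows from Harnack's inequality and $\log|h(0)|\le\pi$. Since $f$ is a polynomial of degree less than $2N$,
$$
\int|F|\,d\mu\le\int|f|^2d\mu\le\|f\|_2^2\le r^{-4N}\|f(r\,\cdot)\|_2^2\le C\|g\|_2^2=C\|F\|_1. \qed
$$

\subsection{The approximation.} \textbf{Proof (Theorem \ref{t2}).} If $s_n(A)=0$, then $\rank A\le n$ and we take $R=A$. Otherwise apply Lemma \ref{split} with $s=2s_n(A)$, and denote the resulting objects by $R_0,\mu,\psi$. By Proposition \ref{oc}, $\mu(\Sigma)=0$. Let $k$ be the integer from Lemma \ref{embed}.

Each $f\in K_{\theta^{k+1}}$ is an orthogonal sum $\sum_{j=0}^k\theta^jf_j$ with $f_j\in\Kth$, and $|f|^2\le(k+1)\sum|f_j|^2$ on $\T\setminus\Sigma$. By \eqref{inv}, the form $\int f\bar g\,d\mu$ therefore defines a nonnegative operator $A_\mu\in\Tau_{\theta^{k+1}}$. Its quadratic form is at most $2(k+1)s\|f\|^2$ on a subspace of codimension at most $(k+1)n$. Hence $s_{(k+1)n}(A_\mu)\le2(k+1)s$.

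The first part of Lemma \ref{split}, applied to $A_\mu$, gives a Blaschke product $B$ of degree $(k+1)n$ such that
$$
\int|f|^2d\mu\le3(k+1)s\|f\|^2,\qquad f\in K_{\theta^{k+1}}\cap BH^2.
$$
By Lemma \ref{embed}, the functional $F\mapsto\int z\bar\theta F\psi\,d\mu$ has norm at most $Cs$ on the subspace $X\cap B^8H^1$ of $L^1$. By the Hahn--Banach theorem it equals $\int z\bar\theta F\phi\,dm$ on this subspace, where $\|\phi\|_\infty\le Cs$.

Take $F=f\tilde g$ with $f\in\Kth\cap B^8H^2$ and $g\in\Kth$. Then $z\bar\theta F=f\bar g$, and we obtain $((A-R_0)f,g)=(A_\phi f,g)$. Thus $A-R_0-A_\phi$ vanishes on a subspace of codimension at most $8(k+1)n$. So $R=A-A_\phi\in\Tau_\theta$ has rank at most $2n+8(k+1)n$. For $\theta=z^N$ we use $k=1$ and $B^2$, and get $\rank R\le2n+4n$. \qed

\medskip

\noindent\textbf{Proof (Corollary \ref{schatten}).} Put $E=\sum_{j\ge n}s_j(A)^p$, and let $\delta>0$. Since the harmonic series diverges, there is an integer $l\in[n,C_\delta n]$ with $l\,s_l(A)^p\le\delta E$. Apply Theorem \ref{t2} with $l$ in place of $n$, and let $r=\rank R\le Cl$. Then $s_j(A-R)\le Cs_l(A)$ for all $j$, and $s_{j+r}(A-R)\le s_j(A)$. Hence
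$$
\|A-R\|_{S_p}^p\le(r+n)C^ps_l(A)^p+E\le\bigl(1+(C+1)C^p\delta\bigr)E.
$$
It remains to take $\delta$ small. \qed

\section{Proof of Theorem \ref{t3}}\label{s3}
\subsection{General inner functions.} For $l\ge1$ choose a set $E_l$ of $12l$ points in the arc of length $l^{-5}/10$ centered at $\zeta_l=e^{i/l}$. Let $\gamma_l$ be the least distance between points of $E_l$. Choose $w_l>0$ so small that
$$
\sum_l 12l\,w_l\le\frac12,\qquad\frac{(l\,w_l)^{1/2}}{\gamma_l}\to0.
$$
Let $\sigma$ be the probability measure with mass $w_l$ at each point of $E_l$ and the remaining mass at $-1$. It is the Clark measure $\sigma_1$ of an inner function $\theta$ with $\theta(0)=0$.

Identify $\Kth$ with $L^2(\sigma)$, and let $U$ be multiplication by $z$ on $L^2(\sigma)$. Functions vanishing at the origin correspond to vectors orthogonal to $1$. So \eqref{inv} says that $A-UAU^*=r\otimes1+1\otimes r_1$ for some $r,r_1\in L^2(\sigma)$. Write $A$ as an integral operator with respect to $\sigma$. Comparing the diagonal values gives $\bar r_1=-r$. Thus a bounded operator belongs to $\Tau_\theta$ if and only if its kernel satisfies
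\begin{equation}\label{loew}
(1-\xi\bar\omega)A(\xi,\omega)=r(\xi)-r(\omega)
\end{equation}
for some $r\in L^2(\sigma)$.

Let $\psi_l$ take the values $\pm(12l\,w_l)^{-1/2}$ alternately along $E_l$ and vanish elsewhere. Then $\|\psi_l\|=1$. Define $A_l$ by \eqref{loew} with $r=\psi_l$ and with zero diagonal.

The block of $A_l$ on $E_l\times E_l$ has Hilbert--Schmidt norm at most $2(12l\,w_l)^{1/2}/\gamma_l$. The atoms outside $E_l$ lie at distance at least $cl^{-2}$ from the arc containing $E_l$. So for $\xi\in E_l$ and $\omega\notin E_l$, the kernel $\psi_l(\xi)/(1-\xi\bar\omega)$ differs from the rank-one kernel $\psi_l(\xi)/(1-\zeta_l\bar\omega)$ by at most $C|\psi_l(\xi)|/l$. The opposite block is treated in the same way, and the fourth block is zero. Hence $A_l\in\Tau_\theta$ and $s_2(A_l)\to0$.

Now let $R\in\Tau_\theta$ have rank at most $l$, and let $r$ be its function from \eqref{loew}, normalized by $r(-1)=0$. Any $l+1$ columns of $R$, taken at atoms $\omega_i\notin E_l$, are linearly dependent. So for some coefficients $c_i$, not all zero,
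$$
r(\xi)\sum_i\frac{c_i}{1-\xi\bar\omega_i}=\sum_i\frac{c_ir(\omega_i)}{1-\xi\bar\omega_i},\qquad\xi\in E_l.
$$
Thus $rq=p$ on $E_l$, where $p$ and $q\ne0$ are polynomials of degree at most $l$. On $E_l$, the function $|q|^2\re r$ coincides with the real trigonometric polynomial $\re(p\bar q)$, whose degree is at most $l$.

Divide $E_l$ into $6l$ pairs of consecutive points. At most $l$ pairs contain a zero of $q$. In at most $2l$ pairs, $\re(p\bar q)$ takes values of strictly opposite signs. Each of the remaining pairs contains a point where $\psi_l\re r\le0$, and there $|\psi_l-r|\ge|\psi_l|$. There are at least $3l$ such pairs, so $\int_{E_l}|\psi_l-r|^2d\sigma\ge1/4$. Applying $A_l-R$ to the normalized indicator of $\{-1\}$, we get
$$
\|A_l-R\|^2\ge\sigma(\{-1\})\int_{E_l}\frac{|\psi_l-r|^2}{|1+\xi|^2}\,d\sigma\ge\frac1{32}.
$$
This proves (a). \qed

\subsection{Toeplitz matrices.} Put $N=n+2k$ and $\theta=z^N$. Let
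$$
q=\kappa\,(1+z^{2k}+z^{4k}+\ldots+z^{2Lk})^2,
$$
where $\kappa>0$ is chosen so that $\|q\|_2=1$. The polynomial $q$ has degree $n$, and all its zeros are double and lie on $\T$. Its nonzero coefficients are $\kappa,2\kappa,\ldots,(L+1)\kappa,\ldots,2\kappa,\kappa$. Hence $\kappa^{-2}\ge\frac23(L+1)^3$ and
$$
\|(1-z^{2k})q\|_2=\kappa\sqrt{2L+2}\le2/L.
$$
Put $Z=qK_{z^{2k}}\subset\Kth$. Since $|q|^2$ is a function of $z^{2k}$, multiplication by $q$ is an isometry from $K_{z^{2k}}$ onto $Z$.

Define a Toeplitz matrix $R_0$ by $(R_0f,\tilde g)=\sum(fg)'(\zeta)$, where the sum is over the distinct zeros $\zeta$ of $q$. It has rank $n$, and the kernels of $R_0$ and $R_0^*$ both equal $Z$. Next, extend the functional $|q|^2H\mapsto\int z^kH\,dm$, defined for trigonometric polynomials $H$ of degree less than $2k$, to all trigonometric polynomials of degree less than $N$. This gives a Toeplitz matrix $E$ with
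$$
(Eqp_1,qp_2)=(z^kp_1,p_2),\qquad p_1,p_2\in K_{z^{2k}}.
$$
Put $A_t=tR_0+E$ for $t>0$.

Consider block matrices with respect to $Z^\bot\oplus Z$, and let $H_t$ be a bounded family of matrices. For large $t$ the first diagonal block of $tR_0+H_t$ is invertible, and its Schur complement is $P_ZH_t|Z+O(1/t)$. The rank of $tR_0+H_t$ equals $n$ plus the rank of this complement. Subtracting the Schur complement of $A_t$ from its second diagonal block leaves a matrix of rank $n$. Hence $s_n(A_t)\le1+O(1/t)$.

Suppose that $\rho_{n+k-1}(A_t)<b$ along a sequence $t\to\infty$. Then there are Toeplitz matrices $E_t$ with $\|E_t\|<b$ and $\rank(A_t-E_t)\le n+k-1$. Let $E'$ be a limit point of $E_t$. By the preceding paragraph, $P_Z(E-E')|Z$ has rank at most $k-1$. So it annihilates a vector $f=q(1+z^k)p$ with $p\in K_{z^k}$, $\|p\|_2=1$. For $g=q(1-z^k)p\in Z$ we obtain
$$
(E'f,g)=(Ef,g)=\int(z^{2k}-1)|p|^2dm=-1.
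$$
On the other hand, $|q|^2|1-z^{2k}|$ is a function of $z^{2k}$, and $|p|^2$ has degree less than $k$. Therefore
$$
\|fg\|_1=\int|q|^2|1-z^{2k}|\,|p|^2dm=\int|q|^2|1-z^{2k}|\,dm\le2/L.
$$
By Theorem \ref{t2} with $n=0$, the matrix $E'$ has a symbol bounded by $Cb$. Thus $1\le2Cb/L$. We conclude that $\liminf_{t\to\infty}\rho_{n+k-1}(A_t)\ge L/(2C)$, and (b) holds with $A=A_t$ for large $t$. \qed

\end{document}
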